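# Glueball and hybrid currents of minimal dimension for arbitrary spin and gluon number

Claude

*Autonomous unpublished manuscript*

**Abstract.** QCD sum rule and lattice QCD studies of glueballs start from local interpolating currents. Those of lowest dimension are known for only a limited set of channels. We shall determine the minimal dimension for every $J^{PC}$, every gluon number $n\ge3$, and every color group $SU(N)$ with $N\ge3$. It equals $\max(2n,n+J)$, except in eleven channels for $N=3$ and nine for $N\ge4$, where it is larger by one. In particular, the oddballs of $J^{PC}=0^{\pm-}$ have currents of dimension seven, compared with the previous value of nine. The derivative-free three-gluon channels $1^{\pm+}$, reported to have no relativistic currents, have positive spectral densities. We shall also solve the same problem for hybrid mesons, where there are no exceptions.

## 1. Introduction

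Glueballs and hybrid mesons are hadrons with valence gluons. They are studied through gauge-invariant currents built from the field strength $G_{\mu\nu}$. Currents of low dimension are preferred, because their correlation functions are less dominated by the continuum. It is therefore natural to ask which quantum numbers can be reached with $n$ gluon fields, and at which dimension they first appear.

Several partial answers are known.

- In Ref. [1] the authors classified the low-dimension gluonic operators in terms of the chromoelectric and chromomagnetic fields.
- Relativistic two- and three-gluon currents without derivatives were constructed in Refs. [2,3], and they remain in use [4]. This classification is presented in Sec. 6.1.1 of the review [5], where the three-gluon currents of $J^{PC}=1^{\pm+}$ are stated to vanish.
- In Ref. [6] the authors constructed a $0^{--}$ current of dimension twelve. Later in Ref. [7] currents of dimension nine were found for $0^{\pm-}$. That search covered Lorentz scalars and vectors, and found nothing at dimension seven or eight.
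- Operators can be counted order by order with characters [8,9]. In Ref. [8] the Lorentz representations of the low-dimension planar primaries were tabulated, without resolving the gluon number or the $C$-parity.

In this paper we shall extend the classification of Ref. [5] to all channels. Let $d_n(J^{PC})$ be the minimal dimension of an $n$-gluon current coupling to $J^{PC}$. Our main result is that, for $n\ge3$ and $N\ge3$,

$$
d_n(J^{PC})=\max(2n,\;n+J)+\epsilon\,, \tag{1}
$$

where $\epsilon=1$ for the channels of Table 1 and $\epsilon=0$ for all others. The minimum is always attained by a single-trace current.

**Table 1.** All channels with $\epsilon=1$.

| $n$ | 3 | 4 | 5 | 6 | 7 (only for $N=3$) |
|---|---|---|---|---|---|
| $J^{PC}$ | $0^{\pm-},\ 3^{\pm+}$ | $4^{\pm-}$ | $5^{\pm+}$ | $6^{+-}$ | $7^{\pm+}$ |

For the hybrid currents with one quark-antiquark pair and $n\ge1$ gluons, we shall obtain for every $J^{PC}$

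$$
d_n^{\rm hyb}(J^{PC})=\max(2n+3,\;n+J+2)\,. \tag{2}
$$

The necessary tools are collected in the following subsections. We shall derive Eq. (1) in Sec. 2 and Sec. 3, and Eq. (2) in Sec. 4. A summary is given in Sec. 5.

### 1.1. Lorentz structure

An $n$-gluon current is a gauge-invariant polynomial with $n$ field strengths and $k$ covariant derivatives. Its dimension is $d=2n+k$. In the rest frame of its momentum $q$, with $s=q^2>0$, it splits into components of definite $J^{PC}$.

We say that the current *couples to* $J^{PC}$ if such a component has a nonzero matrix element between the vacuum and $n$ free gluons. Equivalently, its leading-order spectral density in this channel is nonzero. At this order $D_\mu\to\partial_\mu$, and the free equations of motion hold.

Following Refs. [1,7], we use the traceless color matrices

$$
\vec F=\vec E+i\vec B\in(1,0)\,,\qquad \vec{\bar F}=\vec E-i\vec B\in(0,1)\,,
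$$

and introduce

$$
X=F_x+iF_y,\quad X_0=F_z,\quad X_-=F_x-iF_y,\quad Y=\bar F_x+i\bar F_y,\quad \partial=\partial_x+i\partial_y,
$$

$$
K=F_iF_i=X_0^2+\tfrac12\{X,X_-\}\,.
$$

Here $X$, $Y$, and $\partial$ are highest-weight vectors of the Lorentz group, and $K$ is a Lorentz scalar. The commutator $[X^m,X_0]$ is also of highest weight, since the raising operator maps $X_0$ to a multiple of $X$. We shall denote each Lorentz multiplet by its highest-weight vector.

The representation $(j,\bar j)$ contains the spins $|j-\bar j|\le J\le j+\bar j$. Each field strength and each derivative adds at most one unit to $j+\bar j$. Hence $J\le n+k$, and

$$
d\ \ge\ \max(2n,\;n+J)\,. \tag{3}
$$

### 1.2. Color structure and discrete symmetries

Color singlets are linear combinations of products of traces [10]. Charge conjugation maps $F\to-F^T$ and $\bar F\to-\bar F^T$. Thus

$$
C=(-1)^n\,\tau\,, \tag{4}
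$$

where $\tau$ reverses the order of the matrices in every trace.

We call a current of *type* $(a,b)$ if it contains $a$ fields $F$ and $b$ fields $\bar F$. Parity maps $F\leftrightarrow-\bar F$, so it exchanges the types $(a,b)$ and $(b,a)$. For $a\ne b$ these two types create states of different helicity content, which are orthogonal. The sum and the difference of a current and its parity image then give both parities.

### 1.3. Conformal symmetry

A nonzero current need not couple to all the spins in its Lorentz representation, as the conserved energy-momentum tensor shows. We can control this using the conformal symmetry of the free theory.

By unitarity, every current is the sum of a conformal primary and a total derivative. This decomposition respects the Lorentz representation, the type, and $C$. We use the following result of Mack [11]. For a primary of dimension $d$ in the representation $(j,\bar j)$, the spectral densities of its orthonormal spin components satisfy

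$$
\frac{\rho_{J-1}(s)}{\rho_J(s)}=\frac{d-2-J}{d-2+J}\,,\qquad |j-\bar j|<J\le j+\bar j\,. \tag{5}
$$

All of them are positive if the primary is nonzero and $d>j+\bar j+2$.

For $n\ge3$ this inequality always holds, because $d-j-\bar j\ge n$. We arrive at the following criterion.

> **Criterion.** Let a current with $n\ge3$ have definite $C$, representation $(j,\bar j)$, and type $a\ne b$. If it is not a total derivative, its primary part couples to every spin $|j-\bar j|\le J\le j+\bar j$, with both parities after adding or subtracting its parity image.

A nonzero current without derivatives is never a total derivative. Moreover, at rest a total derivative couples only to channels already reached at lower dimension. At the minimal dimension, the current itself can therefore be used in place of its primary part.

## 2. Glueball currents

We shall separately discuss the cases $J\le n-1$, $J\ge n+1$, and $J=n$.

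### 2.1. Currents of $J\le n-1$

We use the derivative-free currents of Table 2, where $j\ge1$. Their $C$-parities follow from Eq. (4), since $K$ is even under reversal and each commutator supplies one minus sign. They all have $a>b$.

**Table 2.** Currents of dimension $2n$.

| | Current | $n$ | Representation | $C$ | Spins |
|---|---|---|---|---|---|
| $A_0$ | ${\rm Tr}\,(X^{n-1}Y)$ | $\ge3$ | $(n-1,1)$ | $(-1)^n$ | $n-2,\dots,n$ |
| $B_0$ | ${\rm Tr}\,([X^{n-2},X_0]Y)$ | $\ge3$ | $(n-2,1)$ | $-(-1)^n$ | $n-3,\dots,n-1$ |
| $D_1$ | ${\rm Tr}\,([X^j,X_0]Y^j)$ | $2j+1$ | $(j,j)$ | $+$ | $0,\dots,n-1$ |
| $D_2$ | ${\rm Tr}\,(\{K,X^j\}Y^j)$ | $2j+2$ | $(j,j)$ | $+$ | $0,\dots,n-2$ |
| $D_3$ | ${\rm Tr}\,([K,X^j]Y^j)$ | $2j+2$ | $(j,j)$ | $-$ | $0,\dots,n-2$ |
| $D_4$ | ${\rm Tr}\,([K,[X^j,X_0]]Y^j)$ | $2j+3$ | $(j,j)$ | $-$ | $0,\dots,n-3$ |

We must verify that none of them vanishes. For this purpose $X$, $X_0$, $X_-$, and $Y$ can be treated as independent complex traceless matrices.

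For any $m\ge1$, the linear span of the matrices $Y^m$ is invariant under conjugation. For $N\ge3$ it contains the non-scalar matrix ${\rm diag}(1,-1,0,\dots)^m$. Since the adjoint representation is irreducible, the span contains all traceless matrices. This has two consequences:

- ${\rm Tr}(MY^m)$ is a nonzero polynomial whenever $M$ is independent of $Y$ and has a nonzero off-diagonal entry.
- One can choose $X$ with $(X^m)_{12}\ne0$.

Now take $X_-=0$ and $X_0={\rm diag}(1,0,-1,0,\dots)$, so that $K=X_0^2$. The $(1,2)$ entry of each of

$$
X^m,\quad [X^m,X_0],\quad \{K,X^m\},\quad [K,X^m],\quad [K,[X^m,X_0]]
$$

equals $\pm(X^m)_{12}$. Hence all the currents of Table 2 are nonzero, and the criterion applies.

The currents $A_0$ and $B_0$ cover $J=n-1$ and $n-2$ for both values of $C$. The currents $D_{1,\dots,4}$ cover $J\le n-3$, apart from the case $n=3$, $J=0$, $C=-$.

This last case is truly absent at dimension six. A $C$-odd three-gluon singlet has the symmetric color factor $d^{abc}$. Without derivatives, its Lorentz content is therefore

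$$
FFF:\ (1,0)\oplus(3,0)\,,\qquad FF\bar F:\ (0,1)\oplus(2,1)\,,
$$

together with the parity images. None of these has $j=\bar j$, so none contains spin zero. Hence $d_3(0^{\pm-})\ge7$. We shall attain this bound in Sec. 3.1.

### 2.2. Currents of $J\ge n+1$

For $k\ge1$ we consider

$$
A_k={\rm Tr}\,(X^{n-1}\partial^kY)\,,\qquad
B_k={\rm Tr}\,([X^{n-2},\partial X]\,\partial^{k-1}Y)\,. \tag{6}
$$

Their $C$-parities are $(-1)^n$ and $-(-1)^n$, respectively. Both have type $(n-1,1)$ and belong to $(n-1+\frac k2,\,1+\frac k2)$, which contains the spins $n-2\le J\le n+k$.

Suppose that one of them were a total derivative. Its weight $j+\bar j=n+k$ is maximal, so it would have the form $\partial O$, with $O$ a polynomial in the independent variables $\partial^rX$ and $\partial^rY$. Its Euler–Lagrange derivative with respect to $Y$ would then vanish.

These Euler–Lagrange derivatives are the traceless parts of

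$$
(-\partial)^kX^{n-1}\qquad\text{and}\qquad(-\partial)^{k-1}[X^{n-2},\partial X]\,.
$$

The traceless parts of $X^{n-1}$ and $[X^{n-2},\partial X]$ are nonzero by Sec. 2.1. The operator $\partial$ annihilates no non-constant polynomial, so neither expression vanishes. This is a contradiction.

Taking $k=J-n$, the criterion shows that the bound (3) is attained for all $J\ge n+1$ and all $P$ and $C$.

### 2.3. Currents of $J=n$

For $C=(-1)^n$ the current $A_0$ attains the bound (3). It remains to study $C=-(-1)^n$.

In a derivative-free current, a component with $J=J_z=n$ contains only $X$ and $Y$. By Eq. (4) it must be odd under $\tau$, so we need cyclic words that differ from their reverses.

If one letter occurs at most twice, a cyclic word equals its reverse. If one letter occurs three times, the word is specified by the three gaps between these letters. It then differs from its reverse only when all three gaps are distinct. Up to length seven, the only possibilities are the gaps $(0,1,2)$ at length six and $(0,1,3)$ at length seven.

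Since ${\rm Tr}X={\rm Tr}Y=0$, products of traces give nothing further for $n\le7$. The $\tau$-odd singlets are therefore spanned by

- no operator for $n\le5$;
- one operator, of type $(3,3)$, for $n=6$;
- one operator of type $(4,3)$ and its parity image for $n=7$.

To identify them, we set $Z=[X,Y]$ and define the $\tau$-odd currents

$$
R_m={\rm Tr}\,(Z^3X^m)\,,\qquad n=m+6\,. \tag{7}
$$

The current $R_0$ is familiar from the invariant theory of two $3\times3$ matrices [12].

If $X={\rm diag}(x_1,\dots,x_N)$ has distinct entries, $Z$ can be any matrix with zero diagonal. Choosing $Z_{12}=Z_{23}=Z_{31}=1$ and all other entries zero gives

$$
R_m=x_1^m+x_2^m+x_3^m\,.
$$

Thus $R_m\ne0$ unless $N=3$ and $m=1$. In that case $R_1$ vanishes identically, because the Cayley–Hamilton identity gives

$$
Z^3=\tfrac12({\rm Tr}Z^2)\,Z+\tfrac13{\rm Tr}Z^3\,,
$$

while ${\rm Tr}(ZX)={\rm Tr}X=0$.

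We can now go through the values of $n$.

- For $n=3,4,5$ there is no current of dimension $2n$. This gives the exceptions $3^{\pm+}$, $4^{\pm-}$, and $5^{\pm+}$.
- For $n=6$ the only operator is $R_0$, which couples to spin six by Eq. (5). Parity maps $Z\to-Z$, so it has $J^{PC}=6^{--}$. This leaves the exception $6^{+-}$.
- For $n=7$, $R_1$ is an $N$-independent multiple of the unique odd combination of cyclic words of type $(4,3)$. The multiple is nonzero, because $R_1\ne0$ for $N=4$. Hence $7^{\pm+}$ is reached for $N\ge4$, but not for $N=3$.
- For $n\ge8$, $R_{n-6}$ is nonzero and has $a\ne b$, so it gives both parities.

In each of these exceptional channels, the current $B_1$ of Eq. (6) has the required $C$-parity and contains $J=n$. Its dimension is $2n+1$, so $\epsilon=1$. Together with Sec. 3.1, this proves Eq. (1).

The lower bounds used only Lorentz covariance and the discrete symmetries. They therefore remain valid when the interaction is switched on.

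### 2.4. The lowest current in each channel

Two free gluons in a color singlet have $C=+$. They cannot have $J=1$, nor odd $J$ with $P=-$ [13]. The remaining channels are reached at dimension $\max(4,J+2)$ by $GG$, $G\tilde G$, and the standard twist-two currents.

Combining this with Eq. (1), we obtain Table 3. The table refers to leading order. At higher orders the two-gluon currents can cease to be conserved and acquire further spin components.

**Table 3.** Minimal dimension of a glueball current, for any number of gluons.

| $J$ | $PC=++$ | $-+$ | $+-$ | $--$ |
|---|---|---|---|---|
| 0 | 4 | 4 | 7 | 7 |
| 1 | 6 | 6 | 6 | 6 |
| 2 | 4 | 4 | 6 | 6 |
| 3 | 5 | 7 | 6 | 6 |
| even, $\ge4$ | $J+2$ | $J+2$ | $J+3$ | $J+3$ |
| odd, $\ge5$ | $J+2$ | $J+3$ | $J+3$ | $J+3$ |

## 3. Three-gluon currents of $J^{PC}=0^{\pm-}$ and $1^{\pm+}$

In this section we shall calculate four spectral densities directly, without using Eq. (5).

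At rest the three gluon momenta $\vec p_i$ lie in a plane with unit normal $\hat n$. Let

$$
y_k=\frac{(p_i+p_j)^2}{s}\,,\qquad x_i=1-y_i=\frac{2\omega_i}{\sqrt s}\,,\qquad y_1+y_2+y_3=1\,.
$$

For the helicities $(h_1,h_2,h_3)=(+,+,-)$ we define

$$
\vec e_i=\frac{\omega_i}{\sqrt2}\,(\hat n\times\hat p_i+ih_i\hat n)\,.
$$

The field $\vec F$ annihilates gluons 1 and 2 with amplitude $2i\vec e_{1,2}$, and $\vec{\bar F}$ annihilates gluon 3 with amplitude $2i\vec e_3$.

Using $\cos^2(\theta_{ij}/2)=y_iy_j/(x_ix_j)$, we find

$$
|\vec e_i|^2=\frac s4x_i^2\,,\qquad \vec e_1\cdot\vec e_2^{\,*}=\frac s4y_1y_2\,,\qquad \vec e_{1,2}\cdot\vec e_3=\frac s4y_{1,2}\,y_3\,,
$$

$$
\vec e_1\cdot\vec p_3=-\vec e_2\cdot\vec p_3\,,\qquad |\vec e_1\cdot\vec p_3|^2=\frac{s^2}{8}y_1y_2y_3\,. \tag{8}
$$

The three-body phase space is $s\,dy_1dy_2/(128\pi^3)$. The equal contribution of the helicities $(-,-,+)$ cancels the symmetry factor $1/2!$. For an amplitude $\mathcal A$ we thus have

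$$
\rho(s)=\frac{{\rm Im}\,\Pi}{\pi}=\frac{s}{256\pi^4}\int dy_1dy_2\sum_{\rm color}|\mathcal A|^2\,. \tag{9}
$$

The integrals follow from $\int dy_1dy_2\,y_1^ay_2^by_3^c=a!\,b!\,c!/(a+b+c+2)!$.

### 3.1. Oddball currents of dimension seven

We propose the currents

$$
O_{0^{+-}}=d^{abc}B_i^aB_j^b(D_iE_j)^c\,,\qquad O_{0^{--}}=d^{abc}E_i^aE_j^b(D_iB_j)^c\,. \tag{10}
$$

Up to signs, they are the $000$ components of the tensor

$$
T^{\mu\nu\rho}=d^{abc}\,\tilde G^{a,\mu\alpha}\,\tilde G^{b,\nu\beta}\,(D_\alpha G^{\rho}{}_{\beta})^c
$$

and of its partner with $G\leftrightarrow\tilde G$. Being of rank three, these tensors lie outside the class examined in Ref. [7].

We write $[U,V,W]=d^{abc}U_i^aV_j^b\partial_iW_j^c$. The free fields are divergenceless, and their time derivatives are curls. Hence such brackets span all the $C$-odd three-gluon rotational scalars of dimension seven.

At zero spatial momentum, partial integration gives $[U,V,W]=-[U,W,V]$. Only $[B,B,E]$ and $[E,E,B]$ survive, so the currents (10) are unique at this order. The same antisymmetry gives

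$$
O_{0^{+-}}=-\tfrac14\big([F,F,\bar F]+[\bar F,\bar F,F]\big)\,,\qquad
O_{0^{--}}=\tfrac i4\big([F,F,\bar F]-[\bar F,\bar F,F]\big)\,.
$$

Up to a phase, both have the amplitude

$$
\mathcal A=2d^{abc}\big[(\vec e_1\cdot\vec p_3)(\vec e_2\cdot\vec e_3)+(\vec e_2\cdot\vec p_3)(\vec e_1\cdot\vec e_3)\big]\,.
$$

By Eq. (8),

$$
\sum_{\rm color}|\mathcal A|^2=d^{abc}d^{abc}\,\frac{s^4}{32}\,y_1y_2y_3^3(y_1-y_2)^2\,.
$$

This is nonzero for every $N\ge3$, which completes the proof of Eq. (1).

The integral of the polynomial is $(72-48)/9!$. For $SU(3)$, where $d^{abc}d^{abc}=40/3$, we obtain

$$
\rho_{0^{\pm-}}(s)=\frac{5\,s^5}{128\cdot9!\,\pi^4}\,. \tag{11}
$$

We can compare this with Ref. [7]. Multiplying Eq. (11) by $g_s^6$ gives $5\alpha_s^3s^5/(2\pi\cdot9!)$. The time components of the dimension-nine currents used there have the density $5\alpha_s^3s^7/(8\pi\cdot9!)$, which is larger by exactly $(s/2)^2$.

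This proportionality is expected. A Lorentz-invariant $(+,+,-)$ amplitude is the spinor product $[12]^3\langle13\rangle\langle23\rangle$ times a polynomial in the pair invariants. For the color factor $d^{abc}$ this polynomial must be odd under $1\leftrightarrow2$. There is consequently only one such amplitude of dimension ten, shared by $\partial_\mu\partial_\nu\partial_\rho T^{\mu\nu\rho}$ and the divergence of the currents of Ref. [7]. The currents (10) create the same three-gluon states with two fewer units of dimension.

### 3.2. Vector currents of dimension six

The spin-one currents shown to vanish in Ref. [3] are antisymmetric rank-two tensors. However, spin one also occurs in the symmetric tensor

$$
\eta^{\mu\nu}=f^{abc}\,G^{a,\mu\alpha}G^b_{\alpha\beta}G^{c,\beta\nu} \tag{12}
$$

and in its partner with $G\to\tilde G$. Up to signs, their $0k$ components are the operators already listed in Ref. [1]:

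$$
\vec V_{1^{-+}}=f^{abc}(\vec E^a\cdot\vec B^b)\vec B^c=\tfrac14f^{abc}(\vec F^a\cdot\vec{\bar F}^b)(\vec F-\vec{\bar F})^c\,,
$$

$$
\vec V_{1^{++}}=f^{abc}(\vec E^a\cdot\vec B^b)\vec E^c=\tfrac i4f^{abc}(\vec F^a\cdot\vec{\bar F}^b)(\vec F+\vec{\bar F})^c\,.
$$

Up to a phase, their amplitude is

$$
\vec{\mathcal A}=2f^{abc}\big[(\vec e_2\cdot\vec e_3)\vec e_1-(\vec e_1\cdot\vec e_3)\vec e_2\big]\,.
$$

Therefore

$$
\sum_{\rm color}|\vec{\mathcal A}|^2=f^{abc}f^{abc}\,\frac{s^3}{16}\,y_3^2\big(y_2^2x_1^2+y_1^2x_2^2-2y_1^2y_2^2\big)\,.
$$

The integral of the polynomial is $320/8!$. With $f^{abc}f^{abc}=24$, the spectral density per polarization is

$$
\rho_{1^{\pm+}}(s)=\frac{s^4}{64512\,\pi^4}\,. \tag{13}
$$

The vanishing of the currents examined in Ref. [3] thus does not exclude relativistic derivative-free currents of $J^{PC}=1^{\pm+}$.

This example also checks Eq. (5). The full $(1,1)$ multiplet has the amplitude $(\vec e_1\times\vec e_2)_i\,e_{3j}$. In units of $(s/4)^3$, its squared norm integrates to

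$$
\int dy_1dy_2\;x_3^2\,(x_1^2x_2^2-y_1^2y_2^2)=\frac{992}{8!}\,.
$$

Its antisymmetric part contributes $160/8!$, a fraction $5/31$. For $d=6$, Eq. (5) gives $\rho_2:\rho_1:\rho_0=15:5:3$, and hence the same fraction $15/(75+15+3)$.

## 4. Hybrid currents

Various derivative-free single- and double-gluon hybrid currents were constructed in Refs. [14–16]. Here we shall treat all $n$ and $J^{PC}$, for a flavor-neutral pair of massless quarks.

The pair adds three units to the dimension and at most one unit to $j+\bar j$. Hence $d=2n+3+k$ and $J\le n+1+k$, which gives Eq. (2) as a lower bound. We also have $d-j-\bar j\ge n+2\ge3$, so the criterion of Sec. 1.3 applies for every $n\ge1$.

To attain the bound, we use

$$
H=\bar q\,(\gamma_x+i\gamma_y)\,\Gamma\,M\,q\,,\qquad \Gamma=1\ \text{or}\ \gamma_5\,, \tag{14}
$$

where $M$ is a color matrix that is even or odd under reversal. The two choices of $\Gamma$ have opposite $C$-parities. Every $M$ below has $a\ne b$, so both parities are obtained as well.

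- For $J\ge n$, take $M=\partial^kX^n$ with $k=\max(0,J-n-1)$. Then $H$ belongs to $(n+\frac{k+1}2,\frac{k+1}2)$ and contains the spins $n,\dots,n+k+1$. Its Euler–Lagrange derivative with respect to $\bar q$ is nonzero, so it is not a total derivative.
- For $n=2j+1\ge3$, take $M=\{[X^j,X_0],Y^j\}$. Then $H$ belongs to $(j+\frac12,j+\frac12)$ and contains the spins $0,\dots,n$.
- For $n=2j+2\ge2$, take $M=\{\{K,X^j\},Y^j\}$. Then $H$ belongs to $(j+\frac12,j+\frac12)$ and contains the spins $0,\dots,n-1$.

In the last two cases $M\ne0$, because its trace is $2D_1$ or $2D_2$ for $j\ge1$, and $M=4K$ for $j=0$.

The only case left is $n=1$ and $J=0$. It is covered by the part of $\bar q\gamma^\mu\Gamma G_{\mu\nu}q$ containing $F$, which is a nonzero $(\frac12,\frac12)$ multiplet. This proves Eq. (2).

## 5. Summary and outlook

In this paper we have determined the minimal dimension of the glueball and hybrid currents in every channel, and given explicit currents attaining it. No $J^{PC}$ is forbidden for three or more gluons. Spin counting fixes the minimal dimension, apart from the finite list of glueball channels in Table 1.

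For three gluons, the results modify the picture summarized in Refs. [5,7] in two ways.

- The oddball channels $0^{\pm-}$ have the currents (10) of dimension seven. These are unique at leading order, and no gluonic current of lower dimension carries their quantum numbers.
- The channels $1^{\pm+}$ have the relativistic currents (12) of dimension six, with the positive spectral density (13).

These results concern operators and their perturbative couplings. They neither establish the existence of resonances nor predict masses. A sum rule analysis would need the condensate terms, as well as a treatment of the powers of $1/q^2$ introduced by the spin projectors. On the lattice, the operators (10) could be added to the variational bases of the $0^{\pm-}$ channels, where the existing mass predictions differ widely [5].
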